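# Almost all equisymmetric loci are normal: counting the finite subgroups of the mapping class group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $g\ge2$. A *type* is a conjugacy class of finite subgroups of the mapping class group $\mathrm{Mod}_g$. Equivalently, it is a topological class of faithful orientation-preserving finite group actions on a closed surface of genus $g$. The Riemann surfaces with a group of automorphisms of type $\tau$ form an irreducible closed subvariety $\mathcal M(\tau)\subset\mathcal M_g$, called an *equisymmetric locus* [Br].

Hidalgo, Paulhus, Reyes-Carocca and Rojas [HPRR] pose the general problem of deciding which of these loci are non-normal, and at which points, especially when the quotient is a sphere. Behind it lies an older problem: how many loci are there?

### Previous results

*Normality.* González-Diez and Harvey [GH] described the normalisation of $\mathcal M(\tau)$. González-Diez [GD] proved that two groups of automorphisms of the same prime order with quotient $\mathbb P^1$ are conjugate. Non-normal examples are due to González-Diez–Hidalgo, Cirre, Hidalgo and Carvacho. The paper [HPRR] surveys these, studies genera 2 and 3, and constructs new infinite families, including an example in each genus.

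*Counting.* Anderson and Wootton [AW] gave a lower bound for the number of types that is quadratic in $g$. For cyclic groups, Kong, Liu and Wang [KLW, §2] recently proved an upper bound $e^{O(g)}$ and showed that no polynomial upper bound holds. Schlage-Puchta and Wolfart [SW] showed that there are $g^{\Theta(\log g)}$ zero-dimensional loci of genus at most $g$. There are also enumerations for particular groups [BW, MM], and stable classifications for a fixed group [FV, DT, CLP, Se].

To my knowledge, neither the growth rate of the number of types nor the typical behaviour of a locus was known.

### New results

Let $\mathcal T(g)$ be the set of all types, and $\mathcal T_0(g)$ the set of those with quotient a sphere. **Throughout, $\mathcal F$ denotes either $\mathcal T$ or $\mathcal T_0$.**

**Theorem A.** *There is $c>0$ such that, for every sufficiently large $g$, the proportion of non-normal varieties among the loci $\mathcal M(\tau)$, $\tau\in\mathcal F(g)$, is at most $e^{-c\sqrt g}$. Nevertheless, at least $2^{(1-o(1))\sqrt g}$ of these loci are non-normal.*

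Call $\tau$ *repeated* if some Riemann surface has two distinct groups of automorphisms of type $\tau$. Put
$$\kappa=\sqrt2\,\log4=1.9605\ldots,\qquad \phi(t)=-\log(1-e^{-t}).$$
If $C$ is a nontrivial conjugacy class of a finite group $G$, consisting of elements of order $o(C)$, put $w_C=1-1/o(C)$. Define
$$L=L_G=2+\frac{2g-2}{|G|},\qquad E_g(G)=\min_{\beta>0}\Big(\beta L+\sum_{C\ne1}\phi(\beta w_C)\Big).$$

**Theorem B.**

1. *For some $c>0$ and all large $g$, all but a proportion $e^{-c\sqrt g}$ of the types in $\mathcal F(g)$ are abelian and not repeated.*
2. *We have $\log|\mathcal F(g)|=\max_A E_g(A)+o(\sqrt g)$, where $A$ runs over the abelian groups occurring in $\mathcal F(g)$.*
3. *We have*
$$\liminf_{g\to\infty}\frac{\log|\mathcal F(g)|}{\sqrt g}=\kappa,\qquad \limsup_{g\to\infty}\frac{\log|\mathcal F(g)|}{\sqrt g}=\log16 .$$
4. *Along a set of genera of density one, $|\mathcal F(g)|=4^{(1+o(1))\sqrt{2g}}$. The number of conjugacy classes of periodic elements of $\mathrm{Mod}_g$ is $4^{(1+o(1))\sqrt{2g}}$ as $g\to\infty$ through all integers.*

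The groups that dominate the count have order about $\sqrt g$, so stable results for a fixed group do not apply. We replace them by a uniform bound on the number of components of Hurwitz spaces.

**Theorem C.** *Let $G$ have order $n\ge2$. Fix any $h\ge0$ and any multiset of nontrivial conjugacy classes of $G$. The connected $G$-covers of a closed surface of genus $h$ with these local monodromies fall into at most $\exp(O(\sqrt n\log^2n))$ topological classes. The implied constant is absolute.*

Finally, we determine the non-normal points of every locus, outside a fixed subset of $\mathcal M_g$ of dimension at most three.

**Theorem D.** *Let $[X]\in\mathcal M(\tau)$. If $\mathrm{Aut}(X)$ has exactly one subgroup of type $\tau$, then $\mathcal M(\tau)$ is normal at $[X]$. The converse holds if $[X]$ lies on no equisymmetric locus of dimension at most $3$.*

The criterion used in [HPRR, §2] asks only for uniqueness up to conjugacy. That condition rules out several local branches, but it does not rule out cusps. Section 8 gives an example in genus two.

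## 2. Preliminaries

Implied constants are absolute unless stated otherwise, and $c$ denotes a positive absolute constant that may change from line to line. In asymptotic statements $g$ is large. We ignore the trivial group.

Let $|G|=n$. An action of $G$ with quotient of genus $h$ is given by a *generating vector*
$$(a_1,b_1,\dots,a_h,b_h;x_1,\dots,x_r).$$
Its entries generate $G$, each $x_j\ne1$, and $\prod[a_i,b_i]\prod x_j=1$, where $[a,b]=aba^{-1}b^{-1}$. Types with group $G$ are the classes of such vectors under automorphisms of $G$ and orientation-preserving homeomorphisms of the quotient that permute the branch points [Br].

The *datum* of the vector is $\mathbf k=(k_C)_{C\neq1}$, where $k_C$ counts the $x_j$ in $C$. Up to $\mathrm{Aut}(G)$, it is an invariant of the type. Its *weight* is $w(\mathbf k)=\sum k_Cw_C$. The Riemann–Hurwitz formula reads
$$2h+w(\mathbf k)=L. \tag{1}$$
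In particular, $g$ and $\mathbf k$ determine $h$, and $2h+r\le2L$. Abelian groups are written additively, and their classes are identified with their elements.

We use the following known facts.

**(F1)** We have $n\le84(g-1)$. Every generating set of $G$ contains one of size at most $\log_2n$, so $G$ has at most $n^{\log_2n}$ subgroups and at most $n^{\log_2n}$ automorphisms. There are at most $\exp(O(\log^3n))$ groups of order $n$ [Py].

**(F2)** The fixed set of a finite subgroup of $\mathrm{Mod}_g$ in Teichmüller space is a connected complex manifold of dimension $3h-3+r$. If finite subgroups $H\subsetneq H'$ have the same fixed set, then its dimension is at most $3$. This follows from Singerman's list [Si].

Consequently, a group whose fixed set has dimension greater than $3$ is the pointwise stabiliser of that set, and its type is determined by its locus. The remaining types have $2h+r\le6$, so by (F1) there are only $\exp(O(\log^3g))$ of them.

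**(F3)** (Kemperman [Ke].) Let $P,Q$ be finite subsets of a group, both containing $1$. If the only solution of $pq=1$ with $p\in P$, $q\in Q$ is $p=q=1$, then $|PQ|\ge|P|+|Q|-1$.

## 3. Proof of Theorem C

The use of product-one blocks comes from the Conway–Parker argument [FV], and splitting off trivial handles is as in [DT]. The following lemma makes both operations much more efficient. Put
$$m=\lceil\sqrt n\,\rceil,\qquad \ell=m\big(1+\lfloor\log_{3/2}m\rfloor\big).$$

**Lemma 1.** *Suppose that $y_1,\dots,y_\ell\in G$ are to be chosen successively, each from a set of at least $2m$ elements that may depend on the earlier choices. They can be chosen so that some nonempty subsequence, multiplied in order, has product $1$.*

*Proof.* Let $P,S\subset G$ with $|P|\le m$ and $|S|\ge2m$. Since $\sum_{y\in S}|P\cap Py|\le|P|^2$, some $y\in S$ satisfies $|P\cup Py|\ge\frac32|P|$.

Starting from $P=\{1\}$, we can therefore choose $\ell/m$ consecutive terms whose subsequences, including the empty one, have at least $m+1$ different products. Do this $m$ times, obtaining sets of products $P_1,\dots,P_m$. If no nonempty subsequence of the whole sequence had product $1$, then (F3) would give inductively $|P_1\cdots P_m|\ge1+m^2>n$, which is impossible. ∎

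We now bring a generating vector with given $h$ and $\mathbf k$ into one of few forms.

### Step 1: handles

On two adjacent handles, consider the moves
$$\text{swap:}\quad(a,b,c,d)\mapsto(c,\ d,\ v^{-1}av,\ v^{-1}bv),\qquad v=[c,d],$$
$$\text{slide:}\quad(a,b,c,d)\mapsto(ac,\ uc,\ ucu^{-1},\ du^{-1}),\qquad u=c^{-1}b.$$
Both are automorphisms of the free group on $a,b,c,d$ that fix $[a,b][c,d]$. They are therefore induced by orientation-preserving homeomorphisms.

For a list $t$ of handles, let $S(t)$ be the set of first entries of the lists equivalent to $t$ under these moves. A swap moves a handle to the left without changing it. Hence $S(t')\subset S(t)$ whenever $t'$ is a final segment of a list equivalent to $t$. Using slides as well, we see that $S(t)$ contains every product $a_{i_1}\cdots a_{i_s}$ with $i_1<\dots<i_s$ and $s\ge1$.

In particular, if $1\notin S(t)$, then the products $a_1\cdots a_j$ are distinct, so $|S(t)|$ is at least the number of handles in $t$.

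We claim that $1\in S(t)$ if $t$ has at least $\ell+2m$ handles. Suppose not. Choose $y_1\in S(t)$, make it the first entry, set the first handle aside, and repeat with the remaining list. At each of the first $\ell$ steps there are at least $2m$ choices. By Lemma 1 we can arrange that a nonempty ordered subproduct of the $y_i$ is $1$. This product lies in $S(t)$, a contradiction.

Applying the claim repeatedly, we may assume that $a_i=1$ for all but the last $\ell+2m$ handles. On handles of this form, swaps act as transpositions and the slide is
$$(1,b,1,d)\mapsto(1,b,1,db^{-1}).$$
Among these $b_i$, choose at most $\log_2n$ that generate the same subgroup as all of them, and use these to turn the others into $1$. Thus we may assume that all but the last $\ell+2m+\log_2n$ handles equal $(1,1)$. This leaves $n^{O(\ell)}$ possibilities for the handles.

### Step 2: moves on the branch entries

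Regard $(x_1,\dots,x_r)$ as a word. Write $\sim$ for the equivalence generated by the braid moves $(x,y)\mapsto(y,y^{-1}xy)$ on adjacent letters. Braid moves can bring any subsequence, unchanged, to the front of a word.

Bring to the front at most $\log_2n$ letters which, together with the handles, generate $G$. These letters will not be changed again. Let $x$ be the rest of the word.

Write $\approx$ for the equivalence generated by braid moves and by conjugating a consecutive block with product $1$ by an arbitrary element of $G$. Replacing $x$ by an $\approx$-equivalent word does not change the topological class of the cover.

To see this, enclose the branch points of the block in a disc with the base point on its boundary. The boundary has trivial monodromy. Pushing the disc around a loop fixes the entries of the block and conjugates all other entries by the monodromy of the loop; this is the point-pushing map [FM, §§4.2, 8.1]. That monodromy can be any element of $G$, because the entries outside the block generate $G$. A simultaneous conjugation of the whole vector now restores those entries and conjugates the block.

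### Step 3: sorting

Order $G$ totally and fix a representative of each nontrivial class. Call a word *reduced* if it is not $\approx$-equivalent to a word beginning with a representative.

If $x$ is not reduced, write $x\approx s_1x'$ with $s_1$ the least possible representative, and repeat with $x'$. If $x'\approx s_2x''$, then a braid move brings $s_2$ to the front of $s_1s_2x''$, so $s_1\le s_2$. We obtain
$$x\approx s\,y,$$
where $s$ is a nondecreasing word in the representatives and $y$ is reduced. The same argument, using all elements of $G$ in place of the representatives, shows that every word is $\sim$-equivalent to a nondecreasing word.

No word $\sim$-equivalent to $y$ has a nonempty subsequence with product $1$. Otherwise we could bring that subsequence to the front and conjugate it so that it begins with a representative. In particular, the partial products of $y$ are distinct, so $y$ has length less than $n$.

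Let $S(y)$ be the set of letters occurring in words $\sim$-equivalent to $y$. If $|S(y)|\ge2m$, choose $y_1\in S(y)$ by the strategy of Lemma 1, write $y\sim y_1y'$, and continue with $y'$. By that lemma, the process stops after fewer than $\ell$ steps. Sorting what remains gives
$$y\sim p\,z,$$
where $p$ has length less than $\ell$, and $z$ is a nondecreasing word of length less than $n$ with fewer than $2m$ distinct letters.

There are at most $n^\ell$ choices for $p$, at most $n^{4m}$ for $z$, and at most $n^{\log_2n}$ for the letters set aside in Step 2. These choices and $\mathbf k$ determine $s$. Together with Step 1, this gives at most $n^{O(\ell)}=\exp(O(\sqrt n\log^2n))$ classes. ∎

## 4. Upper bounds

Let $\mathcal K$ be a set of nonnegative integer vectors $(k_C)$ of weight at most $L$. Suppose that members of $\mathcal K$ are determined by their coordinates outside a set $Y$ of classes. For every $\beta>0$ we have $|\mathcal K|\le\sum_{\mathbf k\in\mathcal K}e^{\beta(L-w(\mathbf k))}$. Summing geometric series gives
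$$\log|\mathcal K|\le\beta L+\sum_{C\ne1,\ C\notin Y}\phi(\beta w_C). \tag{2}$$
In particular, $G$ has at most $e^{E_g(G)}$ data in genus $g$.

**Lemma 2.** *For any class of groups, the number of types in genus $g$ whose group belongs to the class is at most $\exp(\max_GE_g(G)+O(g^{1/3}\log^2g))$. The maximum is over the groups in the class that act in genus $g$.*

*Proof.* By (F1) it suffices to treat one group. If $n\le g^{2/3}$, use (2) and Theorem C. If $n>g^{2/3}$, then $2h+r=O(g^{1/3})$, so there are only $\exp(O(g^{1/3}\log g))$ generating vectors. ∎

We need four estimates.

**The order of $G$.** Put $t=n/L$ and take $\beta=2\log(1+t)$. Since $w_C\ge\frac12$,
$$E_g(G)\le\sqrt{nL}\,\Big(2t^{-1/2}\log(1+t)+t^{1/2}\log(1+1/t)\Big).$$
The bracket tends to $0$ as $t\to0$ or $t\to\infty$, and $nL=2g-2+2n\asymp g$. Hence there is an absolute constant $K$ such that
$$E_g(G)\le\sqrt g\quad\text{unless}\quad \sqrt g/K\le n\le K\sqrt g. \tag{3}$$
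Call groups in this range *critical*. For them, $nL\sim2g$ and $L\asymp\sqrt g$.

**The classes of $G$.** The function $\log u\cdot\log(1-u)$ on $(0,1)$ has its maximum at $u=\frac12$. Hence $\phi(t)\le(\log2)^2/t$. Substituting this bound and minimising over $\beta$ gives, for critical $G$,
$$E_g(G)\le\big(\kappa\sqrt{\rho(G)}+o(1)\big)\sqrt g,\qquad \rho(G):=\frac1n\sum_{C\ne1}\frac1{w_C}\le2. \tag{4}$$

**The exponent.** An abelian group $A$ of exponent $f$ maps onto $\mathbb Z/f$. So the mean of $1/o(x)$ over $A$ is at most $f^{-1}\sum_{d\mid f}1\le2/\sqrt f$. Since $1/w_x\le1+2/o(x)$,
$$\rho(A)\le1+4/\sqrt f. \tag{5}$$

**The minimiser.** For abelian $A$ of order $n$, the minimising $\beta$ satisfies $L=\sum_{x\ne0}w_x/(e^{\beta w_x}-1)$. Each term lies between $1/(e^\beta-1)$ and $1/\beta$, so
$$\log\Big(1+\frac{n-1}L\Big)\le\beta\le\frac{n-1}L. \tag{6}$$
In particular, $\beta\asymp1$ when $n\asymp\sqrt g$.

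## 5. Lower bounds

The difficulty here is to satisfy (1) exactly, in every large genus.

**Lemma 3.** *Let $m\to\infty$ through odd integers, each divisible by a power $q$ of $3$ with $q\asymp\sqrt m$. Let $T\sim m^2$ be even. There are at least $4^{(1-o(1))m}$ multisets of nonzero elements of $\mathbb Z/m$ that contain $1$, have sum zero, and have weight $T/m$.*

*Proof.* Note that $mw_x=m-\gcd(x,m)$ is even. Start with any multiset of $s=\lfloor T/m-m^{2/3}\rfloor$ nonzero elements. There are $\binom{m-2+s}{s}=4^{(1+o(1))m}$ of these. Add at most one element to make the sum zero. The missing weight is $T'/m$, where $T'$ is even and $T'\ge m(m^{2/3}-1)$.

Put $u=\lceil T'/(m-1)\rceil+1$ and $R=u(m-1)-T'$. Then $R$ is even and $m-1\le R<2m$. Define
$$j_q=\Big\lfloor\frac R{q-1}\Big\rfloor-1,\qquad j_3=\frac{R-(q-1)j_q}2,\qquad j_1=u-j_3-j_q.$$
We have $j_3,j_q\asymp\sqrt m$ and $u\ge m^{2/3}-1$, so all three integers are at least $2$ for large $m$. Moreover,
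$$T'=j_1(m-1)+j_3(m-3)+j_q(m-q).$$

For each $d\in\{1,3,q\}$, add exactly $j_d$ elements, in blocks $\{d,-d\}$ and $\{d,d,-2d\}$ chosen by a fixed rule. The result has the required properties. It determines the initial multiset once $T'$ and the first added element are known, so it arises at most $mT$ times. ∎

Choose a power $q\asymp g^{1/4}$ of $3$ and an odd multiple $m=\sqrt{2g}+O(q)$ of $q$. Put $T=2g-2+2m$. By (1), the multisets in Lemma 3 are data of cyclic covers of the sphere of genus $g$. At most $m$ of them give the same type. Hence, counting cyclic groups alone,
$$\log|\mathcal F(g)|\ge(\kappa-o(1))\sqrt g. \tag{7}$$

Call an abelian group $A$ *admissible* if there are an integer $h_0\ge0$ and a vector $\mathbf k^0\in\mathbb Z^{A\setminus0}$, possibly with negative entries, such that
$$\sum_x k_x^0\,x=0,\qquad 2h_0+w(\mathbf k^0)=L_A.$$
If $\mathcal F=\mathcal T_0$, we also require $h_0=0$. Every abelian group occurring in $\mathcal F(g)$ is admissible.

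**Proposition 4.** *Uniformly over admissible $A$, we have $\log|\mathcal F(g)|\ge E_g(A)-o(\sqrt g)$.*

*Proof.* Fix $\delta>0$. By (3), (4), (5) and (7), the inequality holds with error $\delta\sqrt g$ unless $A$ is critical and its exponent $f$ is bounded in terms of $\delta$. Assume that both hold, and put $n=|A|$. Implied constants may now depend on $\delta$.

*Many vectors of slightly smaller weight.* Choose $\beta$ so that
$$\sum_{x\neq0} \frac{w_x}{e^{\beta w_x}-1}=L-2n^{2/3}.$$
As in (6), $\beta\asymp1$. Let the $k_x$ be independent random variables, with $\Pr(k_x=j)$ proportional to $e^{-\beta w_xj}$ for $j\ge0$. Then $w(\mathbf k)$ has mean $L-2n^{2/3}$ and variance $O(n)$. By Chebyshev's inequality, with probability at least $\frac12$,
$$L-3n^{2/3}\le w(\mathbf k)\le L-n^{2/3}.$$
Each vector in this range has probability
$$\exp\Big(-\beta w(\mathbf k)-\sum_x\phi(\beta w_x)\Big)\le\exp\big(-E_g(A)+O(n^{2/3})\big).$$
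So the range contains at least $\exp(E_g(A)-O(n^{2/3}))$ vectors.

*Completing them to data.* Let $\mathbf u$ consist of $2f$ copies of one element of order $f$. It has sum zero and weight $2(f-1)$. By adding copies of $\mathbf u$ to $\mathbf k^0$, we may assume that $h_0<f$. Consider the homomorphism
$$\Phi:\mathbb Z^{A\setminus0}\to A\times\big(f^{-1}\mathbb Z\,/\,2(f-1)\mathbb Z\big),\qquad \mathbf k\mapsto\Big(\sum k_xx,\ w(\mathbf k)\Big).$$
Its image has order $O(n)$ and bounded exponent, and is generated by the images of $O(\log n)$ basis vectors. The corresponding elements of $A$ generate $A$. Giving these basis vectors bounded positive coefficients, we can write every element of the image as $\Phi(\mathbf v)$, where $\mathbf v\ge0$ has weight $O(\log n)$ and its support generates $A$. Fix one such $\mathbf v$ for each element of the image.

For $\mathbf k$ in the above range, take the $\mathbf v$ with $\Phi(\mathbf k+\mathbf v)=\Phi(\mathbf k^0)$. Then $L-2h_0-w(\mathbf k+\mathbf v)=2(f-1)j$ for an integer $j\ge0$. Hence $\mathbf k+\mathbf v+j\mathbf u$ is the datum of an action in genus $g$ with quotient of genus $h_0$.

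Each datum arises $O(nL)$ times, and at most $|\mathrm{Aut}(A)|\le\exp(O(\log^2g))$ data give the same type. ∎

## 6. Non-abelian groups are rare

**Proposition 5.** *If $G$ is non-abelian and acts in genus $g$, then $E_g(G)\le\log|\mathcal F(g)|-c\sqrt g$.*

*Proof.* By (3) and (7), we may assume that $G$ is critical. Let $G'$ be its commutator subgroup. Nonlinear irreducible characters have degree at least $2$, so $G$ has at most $n\big(\frac14+\frac3{4|G'|}\big)$ conjugacy classes.

If $|G'|\ge4$, this gives $\rho(G)\le\frac78$.

If $G'=\langle z\rangle$ has order $3$, there are at most $n/2$ classes, each of size at most $3$. The centraliser of $z$ has index at most $2$. For $x$ in it, at most one of $x,xz,xz^2$ has square $1$. So at least $n/3$ elements, and hence at least $n/9$ classes, have order at least $3$. These classes have $1/w_C\le\frac32$, so $\rho(G)\le1-\frac1{18}$.

In both cases (4) and (7) give the result.

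Now let $G'=\{1,z\}$. Then $z$ is central, and $G/Z(G)$ is an elementary abelian $2$-group of order at least $4$. Put $A=G/G'$ and $a=|A|=n/2$, so that $L_A=2L-2$. Each noncentral coset of $G'$ is one conjugacy class. Each central coset consists of two classes, and there are at most $a/4$ central cosets.

*Case 1: $\lambda:=L/a\ge4$.* There are at most $5a/4$ classes, and $\phi(t)\le\log(1+1/t)$. Taking $\beta=5a/(4L)$ gives
$$E_g(G)\le\tfrac54\,a\,\big(1+\log(1+\tfrac85\lambda)\big).$$
Here $\sqrt g\sim a\sqrt\lambda$. The function $\frac54\lambda^{-1/2}\big(1+\log(1+\frac85\lambda)\big)$ decreases for $\lambda\ge4$, and its value at $4$ is less than $1.88<\kappa$. The result follows from (7).

*Case 2: $L<4a$.* We compare $G$ with $A$. Let $\beta$ be the minimiser for $E_g(A)$, and put $u=e^{-\beta}$. By (6), $c\le u\le0.9$ for large $g$. Orders of elements do not increase on passing to $A$, so using the parameter $2\beta$ for $G$ gives
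$$E_g(G)\le2\beta L+\sum_{x\in A\setminus0}\phi(2\beta w_x)+\frac a4\phi(\beta).$$
Since $\phi(t)-\phi(2t)=\log(1+e^{-t})$, we obtain
$$E_g(A)-E_g(G)\ge\frac a4\log\big((1+u)^4(1-u)\big)-O(1).$$
The logarithm is concave in $u$, vanishes at $0$, and is positive at $0.9$. So the right side is at least $c\sqrt g$. By Proposition 4, it remains to show that $A$ is admissible with $h_0=0$.

Let $W\subset\mathbb Q$ be the group of weights of zero-sum vectors in $\mathbb Z^{A\setminus0}$. We must show that $L_A\in W$. Let $f$ be the exponent of $A$, which is even. Pairs $(x,-x)$ with $x$ of order $2$ or $f$ show that $1\in W$ and $2/f\in W$.

Take a generating vector for $G$ in genus $g$. By (1),
$$L_A\equiv-\sum_j 2/o(x_j)\pmod{\mathbb Z}.$$
Each $o(x_j)$ divides $2f$. If $x_j^f=1$, then $2/o(x_j)\in W$. Otherwise $2/o(x_j)$ is an odd multiple of $1/f$. It therefore suffices to show either that the second possibility occurs an even number of times, or that $1/f\in W$.

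If $4\mid f$, then $(xy)^f=x^fy^f[y,x]^{f(f-1)/2}=x^fy^f$. Thus $x\mapsto x^f$ is a homomorphism $G\to G'$. Applying it to the product relation shows that the number in question is even.

If $f\equiv2\pmod4$, use a Klein four-subgroup of $A$, which exists because $A$ maps onto $G/Z(G)$. Its three involutions have sum zero and weight $\frac32$. Hence $\frac12\in W$. Since $\frac12$ is an odd multiple of $1/f$, we get $1/f\in W$. ∎

## 7. Repeated types are rare, and proof of Theorem B

Suppose that an abelian group $A$ acts with datum $\mathbf k$, and let $H\le A$ have index $d$. Write $j_H(y)$ for the order of $y$ in $A/H$. A branch point with monodromy $y$ has $d/j_H(y)$ preimages in the quotient by $H$, each with monodromy $j_H(y)y$. The datum of $H$ is therefore
$$k^H_x=\sum_{y:\ j_H(y)y=x}\frac d{j_H(y)}\,k_y\qquad(x\in H\setminus0). \tag{8}$$

**Proposition 6.** *At most $e^{-c\sqrt g}|\mathcal F(g)|$ types in $\mathcal F(g)$ are repeated.*

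*Proof.* For each repeated $\tau\in\mathcal F(g)$, choose distinct groups $H_1,H_2$ of type $\tau$ on one Riemann surface, and put $A=\langle H_1,H_2\rangle$. The type of $A$ also belongs to $\mathcal F(g)$. By (F1), it determines $\tau$ up to $\exp(O(\log^2g))$ choices.

By Lemma 2, (3), (7) and Proposition 5, we may discard all $\tau$ for which $H_1$ or $A$ is not critical, or $A$ is not abelian.

For each remaining $\tau$, there is an isomorphism $\psi:H_1\to H_2$ such that the datum $\mathbf k$ of $A$ satisfies
$$k_x^{H_1}=k_{\psi(x)}^{H_2}\qquad(x\in H_1\setminus0). \tag{9}$$
There are $\exp(O(\log^3g))$ possibilities for the abstract configuration $(A,H_1,H_2,\psi)$. Fix one, and put $Y=H_1\setminus H_2$. Then $|Y|\ge|H_1|/2\ge c\sqrt g$.

Regard the equations (9) with $x\in Y$ as a square linear system in the unknowns $k_y$, $y\in Y$, with the other coordinates given. By (8), the only unknown on the left side of equation $x$ is $k_x$, and its coefficient is $d=[A:H_1]$. Each unknown $k_y$ occurs on the right side of at most one equation. Its coefficient there is $d/j_{H_2}(y)\le d/2$, because $y\notin H_2$.

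The matrix of the system is thus $d(I-M)$, where $M$ has $\ell^1$ operator norm at most $\frac12$. It is invertible, so $\mathbf k$ is determined by its coordinates outside $Y$.

Apply (2) with the minimising $\beta$, which is bounded by (6). The number of possible data is at most
$$\exp\big(E_g(A)-|Y|\phi(\beta)\big)\le\exp\big(E_g(A)-c\sqrt g\big).$$
By Theorem C, each datum gives $\exp(o(\sqrt g))$ types. Since $A$ is admissible, Proposition 4 completes the proof. ∎

### Proof of Theorem B

Part 1 follows from Lemma 2 and Propositions 5 and 6. Part 2 then follows from Lemma 2 and Proposition 4.

By (3), (4), (7) and Lemma 2,
$$\kappa-o(1)\le\frac{\log|\mathcal F(g)|}{\sqrt g}\le\sqrt2\,\kappa+o(1)=\log16+o(1).$$

For $g=4^j+1$, take $A=(\mathbb Z/2)^{j+1}$, of order $n\sim2\sqrt g$. Then $L=n/2+2$ is an integer, so $A$ is admissible with $h_0=0$. There are $\binom{2n+3}{n-1}$ nonnegative vectors of weight at most $L$. Hence (2) gives $E_g(A)\ge(\log16-o(1))\sqrt g$. By Proposition 4, the upper limit is $\log16$.

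Now fix $\delta>0$, and suppose that $g$ is large and $\log|\mathcal F(g)|>(\kappa+\delta)\sqrt g$. By part 2 and (3)–(5), some critical abelian group $A$, of exponent $f$ bounded in terms of $\delta$, acts in genus $g$. By (1), $|A|/f$ divides $2g-2$. So, for some $M=M(\delta)$, the integer $2g-2$ has a divisor $d\ge\sqrt g/M$ with no prime factor exceeding $M$.

There are $O_M((\log x)^M)$ integers $d\le2x$ with no prime factor exceeding $M$. Each accounts for at most $2\min(x,M^2d^2)/d\le2M\sqrt x$ genera $g\le x$. The exceptional genera therefore have density zero for each $\delta$. Letting $\delta$ tend to zero slowly proves the first assertion of part 4, and completes part 3.

Finally, critical cyclic groups have exponent tending to infinity. By (3)–(5), (7) and Lemma 2, there are $\exp((\kappa+o(1))\sqrt g)$ cyclic types. Each gives between $1$ and $O(g)$ conjugacy classes of generators. This proves the second assertion of part 4. ∎

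## 8. Normality

### Proof of Theorem D

Let $G=\mathrm{Aut}(X)$, and let $V$ be the tangent space to Teichmüller space at a point over $[X]$. Linearising the action identifies the germ of $\mathcal M_g$ at $[X]$ with that of $V/G$ at $0$. The germ $Z$ of $\mathcal M(\tau)$ is the union of the images of the fixed spaces $V^H$, over the subgroups $H\le G$ of type $\tau$.

Suppose that $H$ is unique. Then $V^H$ is $G$-stable. By averaging, the restriction map $\mathbb C[V]^G\to\mathbb C[V^H]^G$ is surjective. Thus $Z\cong V^H/G$, which is normal.

Conversely, suppose that $Z$ is normal. Then it is irreducible, so the spaces $V^H$ are $G$-translates of one another. Fix $H$, and let $N$ be the setwise stabiliser of $V^H$. The map $V^H/N\to Z$ is finite and generically one-to-one, so it is an isomorphism.

Every $N$-invariant linear form on $V^H$ is therefore the restriction of a $G$-invariant holomorphic germ on $V$, and hence of the linear term of that germ. Comparing dimensions gives
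$$V^N=V^G. \tag{10}$$

If $[X]$ lies on no locus of dimension at most $3$, then $\dim V^G>3$. By (F2), distinct subgroups of $G$ then have distinct fixed spaces. So (10) gives $N=G$. All the spaces $V^H$ coincide, and $H$ is unique. ∎

**Example.** The curve $y^2=x^5-x$ has automorphism group $G=\mathrm{GL}_2(\mathbb F_3)$, with signature $(0;2,3,8)$. Let $H$ be a Borel subgroup. It is dihedral of order $12$ and acts with signature $(0;2,2,2,3)$. Thus $V^G=0$ and $V^H$ is a line.

Since $H$ is maximal and not normal, it is both the pointwise and the setwise stabiliser of this line. So (10) fails, and the locus of $H$ is not normal, although all subgroups of this type in $G$ are conjugate. This locus must be added to the list in [HPRR, Theorem 1].

### Proof of Theorem A

By Theorem D, every non-normal locus comes from a repeated type. By (F2), the number of loci differs from $|\mathcal F(g)|$ by at most $\exp(O(\log^3g))$. The upper bound now follows from Proposition 6 and (7).

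For the lower bound, choose an elementary abelian $2$-group $P$, a subgroup $Q$ of index two, and a list of elements of $P$ as follows. The displayed generators of $P$ form a basis.

| $g$ | $P$ | $Q$ | list | equation |
|---|---|---|---|---|
| even | $\langle a,b\rangle$ | $\langle a\rangle$ | $a,b,a+b$ | $g-1=2T-m$ |
| $1 \bmod 4$ | $\langle a,b\rangle$ | $\langle a\rangle$ | $a,a,b,b$ | $g-1=2T$ |
| $3 \bmod 4$ | $\langle a,b,t\rangle$ | $\langle a,t\rangle$ | $a,b,a+b,t,t$ | $g-1=4T+2m$ |

Take a power $q\asymp g^{1/4}$ of $3$. Choose an odd multiple $m$ of $q$, with $m\sim\sqrt{g/2}$ in the first two rows and $m\sim\sqrt g/2$ in the third. Choose its residue modulo $4$ so that the number $T$ defined by the last column is an even integer. Then $T\sim m^2$.

Append to the list any multiset from Lemma 3. This gives a generating vector for $G=P\times\mathbb Z/m$ with $h=0$. The equation in the table is (1), so the resulting surfaces $X$ have genus $g$.

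Put $H_1=Q\times\mathbb Z/m$. Exactly two entries of the vector lie outside $H_1$. So $X/H_1$ is a double cover of the sphere with two branch points, and is itself a sphere.

The automorphism of $G$ exchanging $a$ and $b$ permutes the entries of the vector. Since $G$ is abelian, this permutation is effected by braid moves. The automorphism is therefore induced by an orientation-preserving homeomorphism of $X$. It carries $H_1$ to a different subgroup $H_2$ of the same type.

The locus of $G$ has dimension greater than $3$, so its general point lies on no locus of dimension at most $3$. By Theorem D, the locus of $H_1$ is non-normal at such a point.

By (8), the datum of $H_1$ determines the appended multiset. By (F1) and (F2), at most $\exp(O(\log^2g))$ multisets give the same locus. We obtain at least
$$4^{(1-o(1))m}\ge2^{(1-o(1))\sqrt g}$$
non-normal loci, all with quotient a sphere. ∎
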